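# Short proofs of representability, purity and rational descent in equivariant motivic homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller, Krishna and Østvær proved that equivariant algebraic K-theory is representable in the equivariant motivic homotopy category. We give a short proof from Quillen's basic theorems on exact categories. It uses neither Thomason's equivariant K-theory theorems nor a projective bundle formula. We also give short proofs of the other two theorems in their introduction: homotopy purity (with the blow-up theorem) and rational descent. No result of their paper is used.

## 1. Statements and comparison with earlier work

Let $S$ be a separated Noetherian scheme of finite dimension, and $G$ a flat separated group scheme of finite type over $S$. Let $\mathrm{Sm}^G_S$ be the category of smooth separated $G$-schemes of finite type over $S$. Maps are equivariant, and $G$ acts trivially on $\mathbb A^1$ and $\mathbb P^1$.

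A *distinguished square* is a cartesian square in $\mathrm{Sm}^G_S$
$$
\begin{array}{ccc}
Y_A&\longrightarrow&Y\\
\downarrow&&\downarrow{\scriptstyle f}\\
A&\longrightarrow&X
\end{array}\tag{1}
$$
where $A\subset X$ is open and $f$ is étale and an isomorphism over $(X\setminus A)_{\rm red}$.

The motivic model structure of [HKØ] is the left Bousfield localization of the projective model structure on simplicial presheaves that makes distinguished squares homotopy pushouts, the empty scheme initial, and the projections $X\times\mathbb A^1\to X$ equivalences. Its pointed homotopy category is $\mathrm H^G_\bullet(S)$. We use only this definition.

Write $K(X)$ and $K'(X)$ for the connective K-theory spectra of $G$-vector bundles and of coherent $G$-sheaves on $X$. Pullbacks are rectified as usual, and $\mathcal K^G=\Omega^\infty K$.

**Theorem A (representability).** *Suppose that $S$ is regular and that every coherent $G$-sheaf on every $X\in\mathrm{Sm}^G_S$ is a quotient of a $G$-vector bundle. Then there are natural isomorphisms*
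$$K_n(X)\cong[S^n\wedge X_+,\mathcal K^G]_{\mathrm H^G_\bullet(S)}\qquad(n\ge0,\ X\in \mathrm{Sm}^G_S).$$

A *pair* $(X,Z)$ is a closed immersion $Z\subset X$ in $\mathrm{Sm}^G_S$. Let $N$ be its normal bundle, and let $\widetilde X=\mathrm{Bl}_ZX$, with exceptional divisor $E$. The blow-up $B=\mathrm{Bl}_{Z\times0}(X\times\mathbb A^1)$ contains $Z\times\mathbb A^1$ as a strict transform, $X$ as the fibre over $1$, and $N$ as an open part of its exceptional divisor.

**Theorem B (purity and blow-up).** *Let $G$ be a finite group of order invertible on $S$. For every pair, the maps*
$$X/(X\setminus Z)\xrightarrow{\ \alpha\ }B/(B\setminus (Z\times\mathbb A^1))\xleftarrow{\ \beta\ }N/(N\setminus Z)=\mathrm{Th}(N)$$
*are motivic equivalences. So is the map from the homotopy pushout*
$$\gamma:\ Z\sqcup^h_E\widetilde X/(\widetilde X\setminus E)\longrightarrow X/(X\setminus Z).$$

**Theorem C (rational descent).** *Let $G$ be a finite group and $k$ a field. Then $K_{\mathbb Q}$ satisfies descent for all hypercovers in the fixed point Nisnevich and isovariant étale topologies on $\mathrm{Sm}^G_k$.*

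Theorems A and C have the hypotheses of [HKØ]. There, Theorem B is proved only for abelian groups over perfect fields with enough roots of unity.

### Earlier proofs and what is new

The contribution lies in the proofs, not the statements.

**Theorem A.** The proof in [HKØ] imports localization, $K\simeq K'$ and homotopy invariance from Thomason (see [T2]). Later treatments, such as [H2], streamline the formal part, but to my knowledge still use Thomason's homotopy invariance theorem for regular schemes. That is the substantial input, and it rests on computing the K-theory of projective bundles. Quillen's nonequivariant proof [Q] computes the K-theory of graded modules instead.

We make neither computation. We use only that the sections $0,1,\infty$ of $\mathbb P^1$ have a common left inverse and that $0$ and $1$ are linearly equivalent. Comparing sections in this way is the idea behind Suslin's rigidity theorem [S]. The final multiplication trick is standard [MVW, Lemma 2.16].

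**Theorem B.** The best proof I know is Hoyois's [H1]. It also treats tame group schemes, which we do not. It obtains étale-local retractions onto $Z$ from an equivariant lifting theorem for smooth morphisms. The proof in [HKØ] uses a linearization lemma at closed points and Čech descent.

We keep Morel and Voevodsky's strategy of reducing to vector bundles [MV]. However, we write down a tubular neighbourhood by one formula, and globalize by one Noetherian induction. The averaging involved is a relative form of Luna's linearization argument [L].

**Theorem C.** The proof in [HKØ] develops presheaves with equivariant $K_0$-transfers, their sheafifications, points of several sites, and a comparison of cohomology through algebraic-space quotients. General descent machinery is now also available [CM]. We need only the filtration by dimension of support and transfers for field extensions. Reducing to fields in this way follows Quillen [Q] and Thomason [T1].

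Attributions and comparisons are from memory, as I could not search the literature.

## 2. Tools

We use four theorems of Quillen [Q, §§3–5].

* **Additivity.** A short exact sequence $F'\to F\to F''$ of exact functors gives $F_*=F'_*+F''_*$ on K-groups.
* **Resolution.** Let $\mathcal P$ be a full additive subcategory of an abelian category $\mathcal A$, closed under extensions and kernels of epimorphisms. If every object has a finite $\mathcal P$-resolution, then $K(\mathcal P)\simeq K(\mathcal A)$. The dual statement also holds.
* **Dévissage.** Let $\mathcal B\subset\mathcal A$ be full and closed under subobjects, quotients and finite sums. If every object has a finite filtration with quotients in $\mathcal B$, then $K(\mathcal B)\simeq K(\mathcal A)$.
* **Localization.** A Serre subcategory $\mathcal B\subset\mathcal A$ gives a fibre sequence of spectra $K(\mathcal B)\to K(\mathcal A)\to K(\mathcal A/\mathcal B)$.

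Since $G$ is flat, coherent $G$-sheaves form an abelian category $\mathrm{Coh}^G(X)$. By flat base change, the adjunction $(f^*,f_*)$ lifts to quasi-coherent $G$-sheaves. Every quasi-coherent $G$-sheaf is the filtered union of its coherent $G$-subsheaves [LMB, Prop. 15.4].

**Lemma 1.** *Let $j:A\subset X$ be an invariant open with complement $C$, and let $\mathrm{Coh}^G_C(X)$ consist of the sheaves supported on $C$. There is a fibre sequence*
$$K(\mathrm{Coh}^G_C(X))\to K'(X)\to K'(A).$$

*Proof.* By localization, it suffices to show that $\mathrm{Coh}^G(X)/\mathrm{Coh}^G_C(X)\to\mathrm{Coh}^G(A)$ is an equivalence. It is faithful because $j^*$ is exact with kernel $\mathrm{Coh}^G_C(X)$. An object $M$ on $A$ is the restriction of a large enough coherent $G$-subsheaf of $j_*M$. A map $\phi:j^*M\to j^*M'$ comes from the roof $M\leftarrow\Gamma\to M'$, where
$$\Gamma=\ker\big(M\oplus M'\to j_*j^*M',\ (m,m')\mapsto\phi(m)-m'\big)$$
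restricts on $A$ to the graph of $\phi$. ∎

## 3. Proof of Theorem A

**Step 1: $K\simeq K'$.** Each $X\in\mathrm{Sm}^G_S$ is regular of finite dimension. Every coherent $G$-sheaf has a resolution by $G$-vector bundles, and a sufficiently high syzygy is locally free. By the resolution theorem, $K(X)\simeq K'(X)$, compatibly with flat pullback. We identify the two.

**Step 2: excision.** Take a square (1) and put $C=X\setminus A$. The étale map $f$ is an isomorphism over $C_{\rm red}$, hence over each of its infinitesimal thickenings. A coherent sheaf supported on $C$, or on $f^{-1}C$, lives on such a thickening, or on its preimage. So $f^*$ and $f_*$ are inverse equivalences
$$\mathrm{Coh}^G_C(X)\simeq\mathrm{Coh}^G_{f^{-1}C}(Y).$$
By Lemma 1, $K$ takes (1) to a homotopy cartesian square of spectra. Also $K(\emptyset)\simeq *$.

**Step 3: homotopy invariance.** Let $\pi:P=X\times\mathbb P^1\to X$ be the projection. Let $s_0,s_1,s_\infty$ be the constant sections, and $[u:v]$ the coordinates on $\mathbb P^1$.

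*(a) The three maps $s_{a*}:K'_n(X)\to K'_n(P)$ have a common left inverse.*

Let $\mathcal P\subset\mathrm{Coh}^G(P)$ consist of the sheaves $M$ with $R^1\pi_*M=0$. It is closed under extensions, and under quotients because $R^2\pi_*=0$. Every $M\in \mathrm{Coh}^G(P)$ has an embedding
$$(u^r,v^r):M\hookrightarrow M(r)^{\oplus2},$$
whose target lies in $\mathcal P$ for large $r$ by Serre vanishing. The dual resolution theorem gives $K(\mathcal P)\simeq K'(P)$. The functor $\pi_*:\mathcal P\to\mathrm{Coh}^G(X)$ is exact, each $s_{a*}$ lands in $\mathcal P$, and $\pi_*s_{a*}\cong\mathrm{id}$.

*(b) Restriction $K_n(P)\to K_n(X\times\mathbb A^1)$ is surjective.*

Lemma 1 and dévissage by powers of the ideal of $X\times\infty$ give an exact sequence
$$K'_n(P)\to K'_n(X\times\mathbb A^1)\to K'_{n-1}(X)\xrightarrow{s_{\infty*}}K'_{n-1}(P),$$
where $K'_{-1}=0$. The last map is injective by (a).

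*(c) The maps $s_0^*,s_1^*:K_n(X\times\mathbb A^1)\to K_n(X)$ are equal.*

By (b), it suffices to compare them on a class $\xi\in K_n(P)$. For $a=0,1$ and a $G$-vector bundle $V$ on $P$, there is a natural exact sequence
$$0\to V(-1)\xrightarrow{u-av}V\to s_{a*}s_a^*V\to0.$$
Additivity gives
$$s_{0*}s_0^*\xi=\xi-\xi(-1)=s_{1*}s_1^*\xi.$$
Now apply the common left inverse from (a).

*(d) The map $\mathrm{pr}^*:K_n(X)\to K_n(X\times\mathbb A^1)$ is bijective.*

Let $\xi\in K_n(X\times\mathbb A^1)$, and define $m:X\times\mathbb A^2\to X\times\mathbb A^1$ by $m(x,t,t')=(x,tt')$. Apply (c), with $X\times\mathbb A^1$ in place of $X$, to $m^*\xi$. Its restriction to $t'=1$ is $\xi$, and its restriction to $t'=0$ is $\mathrm{pr}^*s_0^*\xi$. Thus $\mathrm{pr}^*s_0^*=\mathrm{id}$. Clearly $s_0^*\mathrm{pr}^*=\mathrm{id}$ as well.

**Step 4: Yoneda.** Take $\mathcal K^G$ to be objectwise Kan. Steps 2 and 3 say exactly that it is local for the maps defining the motivic localization. It is therefore motivically fibrant [Hi, Thm. 4.1.1]. Since $S^n\wedge X_+$ is projectively cofibrant,
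$$[S^n\wedge X_+,\mathcal K^G]=\pi_n\mathcal K^G(X)=K_n(X).\qquad∎$$

## 4. Proof of Theorem B

In this section $G$ is finite of order invertible on $S$. An *étale map of pairs* is a map $f:(Y,f^{-1}Z)\to(X,Z)$ with $f$ étale. It is a *neighbourhood* if $f^{-1}Z\to Z$ is an isomorphism.

**Lemma 2 (tubular neighbourhoods).** *Let $(X,Z)$ be a pair with $X$ affine, or the restriction of such a pair to an invariant open. Then there are neighbourhoods*
$$(X,Z)\xleftarrow{\ p\ }(U,Z)\xrightarrow{\ q\ }(N,Z).$$

*Proof.* First let $X$ be affine. An equivariant surjection of $\mathcal O(Z)$-modules with projective target splits equivariantly, by averaging any splitting over $G$. We use this twice.

First, write $T:=T_{X/S}|_Z=T_{Z/S}\oplus N$.

Second, let $J$ be the ideal of the graph $\delta:Z\to Z\times_SX$, and split the $\mathcal O(Z)$-linear surjection $J\to J/J^2=T^\vee$. The splitting defines an equivariant map over $Z$,
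$$\ell:Z\times_SX\to T.$$
It takes $\delta$ to the zero section, and its derivative relative to $Z$ along $\delta$ is the identity of $T$. So $\ell$ is étale along $\delta$, by the Jacobian criterion. Restrict $\ell$ to its étale locus, and put
$$U=\ell^{-1}(N),\qquad p=\mathrm{pr}_X|_U,\qquad q=\ell|_U.$$

The map $q$ is étale, so $U$ is smooth over $Z$, with section $\delta$. Hence
$$\delta^*T_{U/S}=d\delta(T_{Z/S})\oplus(0\oplus N).$$
The differential $dp$ maps this isomorphically onto $T_{Z/S}\oplus N=T$. So $p$ is étale along $\delta$, and we shrink $U$ to the étale locus of $p$.

Now $\delta$ is a section of both étale maps $p^{-1}Z\to Z$ and $q^{-1}Z\to Z$, so it is an open immersion into each source. Remove from $U$ the invariant closed sets $p^{-1}Z\setminus\delta(Z)$ and $q^{-1}Z\setminus\delta(Z)$. Then $p$ and $q$ are neighbourhoods.

For an invariant open $X_0\subset X$, use $U\cap((Z\cap X_0)\times_SX_0)$. ∎

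Consider functors from pairs and étale maps to simplicial presheaves. Call such a functor *local* if it satisfies two conditions:

1. For each pair $(X,Z)$, it takes the square of pairs induced by (1) to a motivic homotopy pushout.
2. It takes neighbourhoods to motivic equivalences.

**Lemma 3.** *A natural transformation $\theta$ of local functors is an equivalence on all pairs if it is an equivalence on zero sections of $G$-vector bundles.*

*Proof.* By condition 2, $\theta$ is an equivalence on the pairs of Lemma 2, including the empty pair. Given $(X,Z)$, choose a maximal invariant open $A$ such that $\theta$ is an equivalence on $(A,Z\cap A)$.

Suppose that $C=X\setminus A$ is nonempty. Let $x$ be a generic point of $C$, and put $H=\{g\in G:gx=x\}$. Choose an affine open $W\ni x$ of $X$ meeting no irreducible component of $C$ other than $\overline{\{x\}}$. Replace $W$ by $\bigcap_{h\in H}hW$, which is affine because $X$ is separated.

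The sets $gW\cap C$, for $g\in G/H$, are pairwise disjoint. Therefore
$$Y=\coprod_{g\in G/H}gW\longrightarrow A'=A\cup\bigcup_g gW$$
and $A\subset A'$ form a distinguished square. Since $Y$ is affine, Lemma 2 applies to both $Y$ and $Y_A$. By condition 1, $\theta$ is an equivalence on $A'$. This contradicts maximality. ∎

*Proof of Theorem B.* We first check that the sources and targets of $\alpha,\beta,\gamma$ are local.

Each quotient involved has the form $W/(W\setminus D)$, where $W\in\{X,B,N,\widetilde X\}$ and $D$ is closed and lies over $Z$. The formation of $(W,D)$ commutes with étale base change in $X$, and the quotient is a homotopy cofibre. Condition 1 holds because distinguished squares pull back to distinguished squares over $W$ and over $W\setminus D$. Condition 2 holds because, for a neighbourhood $Y\to X$, the maps $W\times_XY\to W$ and $W\setminus D\to W$ form a distinguished square.

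The functors $Z$ and $E$ satisfy condition 1 for the same reason, and they take neighbourhoods to isomorphisms. Homotopy pushouts of local functors are local.

By Lemma 3, we may now assume that $X$ is a vector bundle $V$ with zero section $Z$.

Let $t$ be the coordinate on $\mathbb A^1$. The chart of $B$ on which $t$ generates the exceptional ideal is $V\times\mathbb A^1$, with blow-down map $(v,t)\mapsto(tv,t)$. It contains $Z\times\mathbb A^1$ as its zero section, so
$$(V\times\mathbb A^1)/((V\setminus Z)\times\mathbb A^1)\xrightarrow{\ \sim\ }B/(B\setminus(Z\times\mathbb A^1)).$$
In this chart, $\alpha$ and $\beta$ are the inclusions at $t=1$ and $t=0$. Both are equivalences.

For $\gamma$, consider the diagram
$$
\begin{array}{ccccc}
E&\to&\widetilde V&\to&\widetilde V/(\widetilde V\setminus E)\\
\downarrow&&\downarrow&&\downarrow\\
Z&\to&V&\to&V/(V\setminus Z).
\end{array}
$$
The maps $E\to\widetilde V$ and $Z\to V$ are zero sections of vector bundles, so scaling makes them $\mathbb A^1$-homotopy equivalences. Hence the left square is a homotopy pushout. So is the right square, since $\widetilde V\setminus E\cong V\setminus Z$. The outer square is therefore a homotopy pushout. ∎

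## 5. Proof of Theorem C

Now $G$ is any finite group and $S=\operatorname{Spec}k$. For $x\in X$, let $G_x$ be the subgroup that fixes $x$ and acts trivially on $k(x)$.

An étale map $f:Y\to X$ is *isovariant* if $G_y=G_{f(y)}$ for all $y$. Jointly surjective families of such maps define the isovariant étale topology. A family $\{Y_i\to X\}$ is a *fixed point Nisnevich cover* if $\{Y_i^H\to X^H\}$ is a Nisnevich cover for every subgroup $H$.

**Step 1: reduction to isovariant étale hypercovers of finite type.** For $f$ étale, the diagonal of $f$ is open, so $Y^g$ is open in the closed subscheme $f^{-1}(X^g)$. Hence the locus where $G_y=G_{f(y)}$ is an invariant open. For a fixed point Nisnevich cover these loci still cover $X$, as one sees by taking $H=G_x$. So the isovariant étale topology is the finer one, and it suffices to treat it.

Descent for a set of hypercovers that refines all hypercovers implies descent for all hypercovers [DHI, Thm. 6.2]. For spectra, apply this to each $\Omega^\infty\Sigma^r$.

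Any hypercover $V_\bullet\to X$ has a refinement $U_\bullet$ whose terms are finite coproducts of isovariant étale $X$-schemes. This is the usual induction on skeleta: choose a finite isovariant étale cover of the matching object $M_nU$ on which the map to $M_nV$ lifts to $V_n$, and adjoin the degenerate simplices.

Since $K_{\mathbb Q}$ takes finite disjoint unions to products, we may thus assume that each $U_n\in\mathrm{Sm}^G_k$ is isovariant étale over $X$, with surjective matching maps. Each geometric fibre of $U_\bullet\to X$ is then a contractible simplicial set.

**Step 2: one orbit.** Fix $x\in X$, and let $T=\coprod_{x'\in Gx}\operatorname{Spec}k(x')$. We claim that for every $q$ the complex
$$0\to K_q(T)_{\mathbb Q}\to K_q(U_0\times_XT)_{\mathbb Q}\to K_q(U_1\times_XT)_{\mathbb Q}\to\cdots\tag{2}$$
is exact.

Put $H=\{g:gx=x\}$ and $F=k(x)^H$. Then $k(x)/F$ is Galois with group $H/G_x$. By isovariance, $G_x$ acts trivially on the fibre of $U_\bullet$ over $x$. Galois descent gives
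$$U_\bullet\times_XT\cong R_\bullet\times_FT,$$
where $R_\bullet$ is a simplicial finite étale $F$-scheme with trivial action. The simplicial set $R_\bullet(F^{\rm sep})$ is a geometric fibre, so it is contractible.

For a finite separable extension $L/F$, let $C_L$ be the complex (2) formed after base change to $L$. Restriction of scalars is a chain map $C_L\to C_F$, and the composite $C_F\to C_L\to C_F$ is multiplication by $[L:F]$. Thus $C_F$ is a retract of $C_L$.

Given $n$, choose $L$ splitting $R_0,\dots,R_{n+1}$. Through degree $n+1$, the complex $C_L$ is the augmented cochain complex of $R_\bullet(F^{\rm sep})$ with coefficients in $K_q(T_L)_{\mathbb Q}$. So $C_L$, and hence $C_F$, is exact through degree $n$. This proves the claim.

**Step 3: filtration by dimension.** On a regular separated Noetherian scheme, every coherent sheaf $M$ is a quotient of a vector bundle $V$ [SGA6, II.2.2]. If $M$ is a $G$-sheaf, it is then an equivariant quotient of $\bigoplus_g g^*V$. Hence $K\simeq K'$ on $\mathrm{Sm}^G_k$, as in §3.

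For $U$ étale over $X$, let $\mathcal M_d(U)\subset\mathrm{Coh}^G(U)$ consist of the sheaves with support of dimension at most $d$. This filtration is compatible with étale pullback, and runs from $\mathcal M_{-1}=0$ to $\mathcal M_{\dim X}=\mathrm{Coh}^G$.

Taking stalks identifies $\mathcal M_d/\mathcal M_{d-1}$ with the direct sum, over orbits $O$ of $d$-dimensional points of $U$, of the categories of finite length $G$-sheaves on $\coprod_{y\in O}\operatorname{Spec}\mathcal O_{U,y}$. The proof is that of Lemma 1, with $j$ the map to $U$ from a finite union of these schemes. Here $j^*j_*=\mathrm{id}$ on finite length sheaves, because distinct $d$-dimensional points do not specialize to one another.

Étale maps preserve the dimension of points and have reduced fibres. Dévissage therefore gives, naturally in $U$,
$$K_q\big(\mathcal M_d(U)/\mathcal M_{d-1}(U)\big)\cong\bigoplus_TK_q(U\times_XT),$$
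where $T$ runs over the orbits of $d$-dimensional points of $X$.

Evaluate $K(\mathcal M_d/\mathcal M_{d-1})_{\mathbb Q}$ on $U_\bullet\to X$. Each resulting augmented complex of homotopy groups is a direct sum of complexes (2), so it is exact. The Bousfield–Kan spectral sequence is thus concentrated in cohomological degree zero from $E_2$ on. It converges, and shows that $K(\mathcal M_d/\mathcal M_{d-1})_{\mathbb Q}$ satisfies descent for $U_\bullet\to X$.

Homotopy limits preserve fibre sequences. By localization and finite induction on $d$, $K'_{\mathbb Q}\simeq K_{\mathbb Q}$ satisfies descent as well. ∎

## References

* [CM] D. Clausen, A. Mathew, *Hyperdescent and étale K-theory*, Invent. Math. 225 (2021).
* [DHI] D. Dugger, S. Hollander, D. Isaksen, *Hypercovers and simplicial presheaves*, Math. Proc. Cambridge Philos. Soc. 136 (2004).
* [HKØ] J. Heller, A. Krishna, P. A. Østvær, *Motivic homotopy theory of group scheme actions*, J. Topol. 8 (2015).
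* [Hi] P. Hirschhorn, *Model categories and their localizations*, AMS, 2003.
* [H1] M. Hoyois, *The six operations in equivariant motivic homotopy theory*, Adv. Math. 305 (2017).
* [H2] M. Hoyois, *Cdh descent in equivariant homotopy K-theory*, Doc. Math. 25 (2020).
* [L] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).
* [LMB] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.
* [MV] F. Morel, V. Voevodsky, *$\mathbb A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999).
* [MVW] C. Mazza, V. Voevodsky, C. Weibel, *Lecture notes on motivic cohomology*, AMS, 2006.
* [Q] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341 (1973).
* [S] A. Suslin, *On the K-theory of algebraically closed fields*, Invent. Math. 73 (1983).
* [SGA6] P. Berthelot, A. Grothendieck, L. Illusie, *Théorie des intersections et théorème de Riemann–Roch*, Lecture Notes in Math. 225 (1971).
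* [T1] R. Thomason, *Algebraic K-theory and étale cohomology*, Ann. Sci. ÉNS 18 (1985).
* [T2] R. Thomason, *Algebraic K-theory of group scheme actions*, Ann. of Math. Stud. 113 (1987).
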